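\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\umin}{u_{\min}}
\newcommand{\umax}{u_{\max}}
\newcommand{\ow}{\overline w}
\newcommand{\uw}{\underline w}
\title{Uniqueness and Nonuniqueness of Boundary Blow-up Solutions to Logistic Type Equations with General Weights in Bounded Smooth Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider positive solutions of $\Delta u+\lambda u=a(x)f(u)$ that blow up on the boundary of a bounded smooth domain in $\R^n$. The weight $a$ is bounded and positive in the interior, and $f$ is increasing and satisfies the Keller--Osserman condition. It has been an open question whether such a solution is always unique, even for $f(u)=u^p$. We answer it by a boundary layer analysis in principal coordinates.
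\begin{itemize}
\item For $n\geq2$ and every $p>1$, uniqueness fails in every such domain for a weight that is smooth up to the boundary.
\item For every $n$, it fails for a suitable smooth increasing $f$ and a weight that is bounded away from zero and H\"older continuous of every order less than one.
\item For $f(u)=u^p$, it holds whenever the weight is comparable to a function of the distance to the boundary, however much this function oscillates.
\end{itemize}
Thus, for power nonlinearities, uniqueness holds for all weights if and only if $n=1$. For weights that depend only on the distance, we also obtain a two-term expansion involving the mean curvature.
\end{abstract}

\section{Introduction}

A species diffusing in a heterogeneous habitat is often modelled by the degenerate logistic equation $u_t=\Delta u+\lambda u-a(x)u^p$. The habitat has two parts:
\begin{itemize}
\item the refuge, where $a=0$ and the growth is linear;
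\item the crowded region, where $a>0$ and competition limits the growth.
\end{itemize}
For large $\lambda$ the density becomes unbounded in the refuge. Its long-time behavior in the crowded region is then governed by steady states that are infinite on the interface (cf.\ \cite{DH,LGbook}). The weight vanishes on this interface, and the model does not prescribe how.

This leads to the problem
\begin{align}
\Delta u+\lambda u&=a(x)f(u),\quad u>0\quad\text{in }\Omega,\label{eq}\\
u(x)&\to\infty\quad\text{as }\delta(x):=\operatorname{dist}(x,\partial\Omega)\to0,\label{bc}
\end{align}
where $\Omega\subset\R^n$ is a bounded smooth domain and $\lambda\in\R$. Its classical solutions are called \emph{large solutions}. We use the following conditions.
\begin{enumerate}
\item[(A1)] The weight $a$ is bounded, positive and locally H\"older continuous in $\Omega$.
\item[(A2)] The function $f\in C^1([0,\infty))$ is strictly increasing, $f(0)=0$, and $\int_1^\infty F(s)^{-1/2}\,ds<\infty$, where $F(s)=\int_0^sf$.
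\item[(A3)] Either $\lambda=0$, or $f(u)/u$ is strictly increasing on $(0,\infty)$.
\end{enumerate}
Examples are $f(u)=u^p$ with $p>1$ and the Poisson--Boltzmann nonlinearity $f(u)=\sinh u$. Under (A1)--(A3), the estimate of Keller \cite{K} and Osserman \cite{O} yields a minimal large solution $\umin$ and a maximal one $\umax$ (see Appendix~\ref{appA}). The equality $\umin=\umax$ is known, for powers and for various more general $f$, when the weight is
\begin{itemize}
\item positive up to the boundary (cf.\ \cite{BM,LN});
\item asymptotic to a multiple of $\delta^\gamma$ (cf.\ \cite{DH,GLS}), or comparable to $\delta^\gamma$ (cf.\ \cite{CCEG,Du});
\item governed by a suitable monotone function of $\delta$ (cf.\ \cite{CL,CD,LG06});
\item of locally bounded oscillation near the boundary (cf.\ \cite{GM});
\item monotonically decaying towards the boundary (cf.\ \cite{LM,LMV}).
\end{itemize}
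For $a\equiv1$ and $\lambda=0$, monotonicity of $f$ suffices in a ball \cite{CDG}. See \cite{Kim} for recent results in other domains.

These works leave open whether any hypothesis on the weight beyond (A1) is needed (cf.\ \cite{DH,GM,LGbook}). The examples of nonuniqueness known to us use an irregular domain (cf.\ \cite{CDG}), a nonmonotone $f$ \cite{DDGR}, or a weight that changes sign \cite{LTZ}. Our first result shows that (A1) is not enough. We say that \eqref{eq}--\eqref{bc} has \emph{a continuum of solutions} if, at some point of $\Omega$, the values of its solutions fill a nondegenerate interval.

\begin{theorem}\label{T1}
Let $n\geq2$ and $\lambda\in\R$.
\begin{itemize}
\item[(a)] Let $f(u)=u^p$, $p>1$ and $0<\gamma<\gamma'$. There is a weight $a\in C^\infty(\overline\Omega)$, positive in $\Omega$, such that
\[e^{-\gamma'/\delta}\leq a\leq e^{-\gamma/\delta}\quad\text{near }\partial\Omega\]
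and \eqref{eq}--\eqref{bc} has a continuum of solutions.
\item[(b)] If in addition $\gamma'>p-3$, there is also a continuum of solutions for a weight $a\in C^\infty(\Omega)\cap C(\overline\Omega)$, positive in $\Omega$, with
\[\delta^{\gamma'}\leq a\leq\delta^{\gamma}\quad\text{near }\partial\Omega.\]
\item[(c)] Let $a_0$, $f$, $\lambda$ satisfy (A1)--(A3), and let $y\in\partial\Omega$ and $\epsilon>0$. There is a weight $a\leq a_0$ that satisfies (A1), equals $a_0$ outside $B_\epsilon(y)$, and gives a continuum of solutions.
\end{itemize}
\end{theorem}

\begin{remark}
If $p\leq3$, or more generally $\gamma\geq p-3$, the gap $\gamma'-\gamma$ in (b) can be arbitrarily small. So the two exponents in the classical uniqueness condition $c\delta^\gamma\leq a\leq C\delta^\gamma$ cannot be allowed to differ. In (c), if $a_0\in C(\overline\Omega)$ and $a_0(y)=0$, the weight we construct lies in $C(\overline\Omega)$ and tends uniformly to $a_0$ as $\epsilon\to0$. Hence nonuniqueness is dense among the weights of the degenerate logistic model.
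\end{remark}

The weights in Theorem~\ref{T1} degenerate at the boundary, and the construction needs a tangential direction. For general increasing $f$, neither feature is necessary.

\begin{theorem}\label{T2}
Let $\lambda=0$. There is a function $f\in C^\infty([0,\infty))$ with $f'>0$, satisfying (A2), with the following property. For every bounded smooth domain $\Omega\subset\R^n$, $n\geq1$, there is a weight $a\in C^\infty(\Omega)\cap C(\overline\Omega)$ such that $\min_{\overline\Omega}a>0$, $a=1$ on $\partial\Omega$,
\begin{equation}\label{modulus}
|a(x_1)-a(x_2)|\leq C|x_1-x_2|\log^2|x_1-x_2|\quad\text{for }0<|x_1-x_2|\leq1/2,
\end{equation}
and \eqref{eq}--\eqref{bc} has a continuum of solutions. Moreover, $\umax-\umin\to\infty$ as $\delta\to0$.
\end{theorem}

For the positive result, let $\Gamma_1,\dots,\Gamma_J$ be the components of $\partial\Omega$, and assume
\begin{enumerate}
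\item[(A4)] For each $j$ there is a bounded, positive, locally H\"older continuous function $\alpha_j$ on $(0,1]$ such that $C_0^{-1}\alpha_j(\delta)\leq a\leq C_0\alpha_j(\delta)$ near $\Gamma_j$, where $C_0\geq1$ is a constant.
\end{enumerate}
The profiles $U_j>0$ and $V_j$ are the unique solutions (see Appendix~\ref{appB}) of
\begin{alignat}{3}
U_j''&=\alpha_jU_j^p\quad\text{in }(0,1),&\qquad U_j'(1)&=0,&\qquad&\lim_{t\to0^+}U_j(t)=\infty,\label{U}\\
V_j''-p\alpha_jU_j^{p-1}V_j&=U_j'\quad\text{in }(0,1),&V_j(1)&=0,&&\lim_{t\to0^+}V_j(t)/U_j(t)=0.\label{V}
\end{alignat}

\begin{theorem}\label{T3}
Let $n\geq1$, $\lambda\in\R$ and $f(u)=u^p$ with $p>1$. Assume (A1) and (A4).
\begin{itemize}
\item[(a)] Problem \eqref{eq}--\eqref{bc} has exactly one solution $u$, and $C^{-1}U_j(\delta)\leq u\leq CU_j(\delta)$ near $\Gamma_j$.
\item[(b)] If $b=a/\alpha_j(\delta)$ extends continuously to $\Gamma_j$, then
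\[u(y-t\nu_y)=\big(b(y)^{-1/(p-1)}+o(1)\big)U_j(t).\]
\item[(c)] If $b=1+o(\delta)$ at $\Gamma_j$, then
\[u(y-t\nu_y)=U_j(t)+(n-1)H(y)V_j(t)+o(tU_j(t)),\qquad0\leq V_j(t)\leq tU_j(t)/2.\]
\end{itemize}
The expansions hold as $t\to0^+$, uniformly in $y\in\Gamma_j$. Here $\nu_y$ is the outer unit normal and $H$ is the mean curvature, taken positive for a ball.
\end{theorem}

\begin{remark}
No monotonicity, regular variation or oscillation bound is imposed on $\alpha_j$. For instance, $\alpha_j(t)=t\sin^2(1/t)+e^{-1/t}$ is allowed. For weights that behave like a power of $\delta$, the curvature term in (c) is known (cf.\ \cite{dPL,GLS}).
\end{remark}

\begin{corollary}\label{C1}
Let $\Omega$ be an interval, or let $\Omega$ be a ball or an annulus and let $a$ be radial. Assume (A1) and (A2), that $f(u)/u$ is strictly increasing, and that $f(u)/u^p\to1$ as $u\to\infty$ for some $p>1$. Then \eqref{eq}--\eqref{bc} has exactly one solution.
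\end{corollary}

By Theorem~\ref{T1} and Corollary~\ref{C1}, uniqueness for $f(u)=u^p$ holds for every weight satisfying (A1) if and only if $n=1$.

Theorem~\ref{T3}(c) is modelled on the work of Lyu and Lin \cite{LL} on Poisson--Boltzmann boundary layers. In principal coordinates they write the solution as a one-dimensional profile $U$ plus a curvature correction. The correction solves the linearized profile equation with source $U'$, and the maximum principle controls the remainder. Two translation invariances underlie this reduction. Invariance along the boundary makes the profile one-dimensional, and invariance across it makes $U'$ a solution of the homogeneous linearized equation. A weight can break either one.

For Theorem~\ref{T1} we break the tangential invariance by lowering the weight in a channel that reaches the boundary. The channel is narrow enough for a slowly growing supersolution to survive, and wide enough to carry a rapidly growing subsolution. This is the Phragm\'en--Lindel\"of mechanism. Separable singular solutions and absorption that degenerates towards the boundary have been studied for other purposes in \cite{GV,MS}.

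For Theorem~\ref{T2} we break the normal invariance. The weight oscillates in resonance with the profile, as in the classical construction of von Neumann and Wigner. As a result, a shift of the profile that vanishes at the boundary is a subsolution.

For Theorem~\ref{T3} we use a one-dimensional profile as in \cite{LL}, and \eqref{V} is the analogue of their corrector equation. Translates of $U_j$ are no longer barriers when $\alpha_j$ is not monotone. We replace them by solutions with rescaled Cauchy data, which we control by comparing two doubly exponential growth rates (Lemma~\ref{sep}). The step from two-sided bounds to uniqueness is a convexity argument of Marcus and V\'eron \cite{MV}.

We use the following notation.
\begin{itemize}
\item $C$ and $c$ are positive constants that may change from line to line, and $\mathcal L=\Delta+\lambda$.
\item $S_\rho=\{x\in\Omega:\delta(x)<\rho\}$. We fix $\rho_0\in(0,1)$ such that $\delta$ and the nearest point projection $\pi$ onto $\partial\Omega$ are smooth on $\overline{S_{\rho_0}}$. Functions on $\partial\Omega$ are extended to $S_{\rho_0}$ by composition with $\pi$, so their gradients are orthogonal to $\nabla\delta$. We have $\Delta\delta=-(n-1)H+O(\delta)$ (cf.\ \cite[Lemma 14.17]{GT}).
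\item A \emph{supersolution} is a positive $C^2$ function with $\mathcal Lw\leq af(w)$. A \emph{subsolution} is a continuous function that is $C^2$ and satisfies $\mathcal Lw\geq af(w)$ on the set $\{w>0\}$.
\end{itemize}

Sections~\ref{s2}, \ref{s3} and \ref{s4} contain the proofs of Theorems~\ref{T1}, \ref{T2} and \ref{T3}. Standard facts on comparison and existence are collected in Appendix~\ref{appA}, and the profiles are treated in Appendix~\ref{appB}.

\section{Proof of Theorem~\ref{T1}}\label{s2}

We first reduce nonuniqueness to the construction of two barriers near the boundary. We then build them explicitly for (a) and (b), and by a perturbation argument for (c).

\subsection{Barriers near the boundary}

Fix $K$ with $2K\geq2+\sup_{S_{\rho_0}}|\Delta\delta|$. Decrease $\rho_0$ so that $2K\rho_0\leq1$ and $|\lambda|\rho_0\leq1$. Then $h=\delta-K\delta^2$ satisfies
\begin{equation}\label{h}
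\delta/2\leq h\leq\delta,\qquad\mathcal Lh=(1-2K\delta)\Delta\delta-2K+\lambda h\leq-1\quad\text{in }S_{\rho_0}.
\end{equation}

\begin{proposition}\label{bar}
Assume (A1)--(A3), and let $0<2\rho\leq\rho_0$.
\begin{itemize}
\item[(a)] If $\ow$ is a supersolution in $S_{2\rho}$ and $\ow\to\infty$ as $\delta\to0$, then $\umin\leq\ow+C\delta$ in $S_\rho$.
\item[(b)] If $\uw$ is a subsolution in $S_{2\rho}$, then $\umax\geq\uw-C\delta$ in $S_\rho$.
\item[(c)] If such barriers satisfy $\limsup_{\delta(x)\to0}(\uw-\ow)(x)>0$, then \eqref{eq}--\eqref{bc} has a continuum of solutions.
\end{itemize}
The same statements hold on each component of $S_{2\rho}$ separately.
\end{proposition}

\begin{proof}
Choose $C$ such that $Ch\geq\max\{\umin,\uw\}$ on $\{\delta=\rho\}$. By \eqref{h} and the monotonicity of $f$, the function $\ow+Ch$ is a supersolution and $\uw-Ch$ is a subsolution. Let $u_N\uparrow\umin$ and $u^i\downarrow\umax$ be the approximations in Proposition~\ref{ext}. Lemma~\ref{cp} gives $u_N\leq\ow+Ch$ in $S_\rho$, and $\uw-Ch\leq u^i$ in $\{1/i<\delta<\rho\}$. Passing to the limit proves (a) and (b). In case (c) they imply $\umin\not\equiv\umax$, and Proposition~\ref{ext}(c) applies.
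\end{proof}

\subsection{Proof of Theorem~\ref{T1}(a) and (b)}

Let $Z$ be a small geodesic sphere in $\partial\Omega$ (a pair of points if $n=2$). Choose $\eta\in C^\infty(\partial\Omega)$ that vanishes only on $Z$ and equals the signed geodesic distance to $Z$ near $Z$. Its extension satisfies $|\nabla\eta|^2=1+O(\delta)$ where $|\eta|$ is small. For a function $\Psi(\delta,\eta)$ we have
\begin{equation}\label{lap}
\Delta\Psi=\Psi_{\delta\delta}+|\nabla\eta|^2\Psi_{\eta\eta}+\Delta\delta\,\Psi_\delta+\Delta\eta\,\Psi_\eta.
\end{equation}

We treat the two cases together. Choose a growth function $E$, a width $\ell$ and exponents $\mu<\mu'$ as follows:
\begin{alignat*}{4}
&\text{case (a):}\quad&E&=e^{1/\delta},\quad&\ell&=\delta^2,\qquad&&\frac{\gamma}{p-1}<\mu<\mu'<\frac{\gamma'}{p-1};\\
&\text{case (b):}&E&=1/\delta,&\ell&=\delta,&&\max\Big\{1,\frac{\gamma+2}{p-1}\Big\}<\mu<\mu'<\frac{\gamma'+2}{p-1}.
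\end{alignat*}
The second choice is possible because $\gamma'>\max\{\gamma,p-3\}$. In both cases,
\begin{equation}\label{rates}
\ell^2E^{(p-1)\mu-\gamma}\to\infty\quad\text{and}\quad\ell^2E^{(p-1)\mu'-\gamma'}\to0\quad\text{as }\delta\to0.
\end{equation}

Set $\xi=\eta/\ell$. If $\varphi\in C^2(\R)$ and $\varphi'$ has compact support, then \eqref{lap} gives, uniformly in $\xi$,
\begin{equation}\label{red}
\mathcal L\big(E^\mu\varphi(\xi)\big)=E^\mu\ell^{-2}\big(\mathcal A_\mu\varphi(\xi)+O(\delta)\big),
\end{equation}
and likewise with $\mu'$ in place of $\mu$. Here
\[\mathcal A_\mu\varphi=\begin{cases}\varphi''+\mu^2\varphi&\text{in case (a)},\\(1+\xi^2)\varphi''+2(\mu+1)\xi\varphi'+\mu(\mu+1)\varphi&\text{in case (b)}.\end{cases}\]
In case (a), put $\theta=\xi$ and $q=1$. In case (b), put $\theta=\arctan\xi$ and $q=\cos\theta$. Then
\begin{equation}\label{polar}
\mathcal A_\mu\big(q^\mu\Phi(\theta)\big)=q^{\mu+2}\big(\Phi''(\theta)+\mu^2\Phi(\theta)\big).
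\end{equation}
In case (b), this is the formula for the planar Laplacian of $r^{-\mu}\Phi(\theta)$, where $(\delta,\eta)=(r\cos\theta,r\sin\theta)$.

Fix numbers
\[\mu<\sigma<\sigma'<\mu',\qquad\frac{\pi}{2\sigma'}<\theta_1<\theta_2<\min\Big\{\frac{\pi}{2\sigma},\frac{\pi}{\sigma'}\Big\}.\]
In case (b) we have $\sigma>1$, so $\theta_2<\pi/2$. Let $\xi_1,\xi_2$ correspond to $\theta_1,\theta_2$, and define
\[\varphi=q^\mu\cos\sigma\theta\quad\text{for }|\xi|\leq\xi_2,\qquad\psi=q^{\mu'}(\cos\sigma'\theta-\cos\sigma'\theta_1)\quad\text{for }|\xi|\leq\xi_1.\]
Then $\varphi>0$, while $\psi$ is positive for $|\xi|<\xi_1$ and vanishes at $\pm\xi_1$. The function $\Phi=\cos\sigma'\theta-\cos\sigma'\theta_1$ satisfies
\[\Phi''+\mu'^2\Phi=(\mu'^2-\sigma'^2)\Phi-\sigma'^2\cos\sigma'\theta_1,\qquad\cos\sigma'\theta_1<0.\]
Hence \eqref{polar} yields
\begin{equation}\label{signs}
\mathcal A_\mu\varphi\leq-c\quad\text{for }|\xi|\leq\xi_2,\qquad\mathcal A_{\mu'}\psi\geq c\quad\text{for }|\xi|\leq\xi_1.
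\end{equation}
Extend $\varphi$ to a positive $C^2$ function on $\R$ that equals $1$ for large $|\xi|$, and extend $\psi$ by zero.

Let $\chi:\R\to[0,1]$ be smooth, with $\chi=0$ for $|\xi|\leq\xi_1$ and $\chi=1$ for $|\xi|\geq\xi_2$. Near $\partial\Omega$ define
\begin{equation}\label{weight}
a=\chi(\xi)E^{-\gamma}+(1-\chi(\xi))E^{-\gamma'},
\end{equation}
and extend $a$ to a smooth positive function in $\Omega$. It satisfies the stated bounds. In case (a), every derivative of $\chi(\eta/\delta^2)$ grows at most like a power of $1/\delta$, so $a\in C^\infty(\overline\Omega)$.

Put $\ow=E^\mu\varphi(\xi)$ and $\uw=E^{\mu'}\psi(\xi)$. For small $\delta$, \eqref{rates}, \eqref{red} and \eqref{signs} give
\begin{alignat*}{2}
\mathcal L\ow&\leq0\leq a\ow^p&\qquad&\text{if }|\xi|\leq\xi_2,\\
\mathcal L\ow&\leq CE^\mu\ell^{-2}\leq E^{-\gamma}\ow^p=a\ow^p&&\text{if }|\xi|\geq\xi_2,\\
\mathcal L\uw&\geq cE^{\mu'}\ell^{-2}\geq E^{-\gamma'}\uw^p=a\uw^p&&\text{if }|\xi|<\xi_1.
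\end{alignat*}
Thus $\ow$ is a supersolution that blows up on $\partial\Omega$, and $\uw$ is a subsolution. On $\{\eta=0\}$ we have $\uw/\ow=\psi(0)E^{\mu'-\mu}\to\infty$. Proposition~\ref{bar}(c) now proves (a) and (b).

\subsection{Proof of Theorem~\ref{T1}(c)}

Use Cartesian coordinates $x=(x',t)$ with origin $y$ and with the $t$-axis along the inner normal. For small $T$, the cone $\{|x'|\leq t,\ 0<t\leq T\}$ lies in $S_{\rho_0}\cap B_\epsilon(y)$. Let $u_0$ be a large solution for the weight $a_0$. Since $n\geq2$, we can choose a smooth function $r>0$ on $(0,T]$, with $r(0^+)=0$ and $0\leq r'\leq1/2$, so small that
\[\int_{\mathcal T}(a_0f(u_0))^n\,dx<\infty,\qquad\mathcal T=\{|x'|\leq2r(t),\ 0<t\leq T\}.\]
Let $\mathcal T'=\{|x'|\leq r(t),\ 0<t\leq T/2\}$. Take a smooth function $\chi:\Omega\to[0,1]$ with $\chi=0$ on $\mathcal T'$ and $\chi=1$ outside $\mathcal T$.

\emph{The supersolution.} Let $\zeta\in W^{2,n}(\Omega)$ solve $-\Delta\zeta=(1-\chi)a_0f(u_0)$ with $\zeta=0$ on $\partial\Omega$. Then $\zeta$ is bounded, nonnegative and $C^2$ in $\Omega$. By \eqref{h}, the function $\ow=u_0+\zeta+|\lambda|\|\zeta\|_\infty h$ satisfies
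\[\mathcal L\ow\leq\chi a_0f(u_0)\leq\chi a_0f(\ow)\quad\text{in }S_{\rho_0}.\]
So $\ow$ blows up on $\partial\Omega$ and is a supersolution for every weight $a\geq\chi a_0$.

\emph{The subsolution.} Let $g=r(t)^2-|x'|^2$. For a smooth convex function $\Lambda$ on $(0,T]$, put $\uw=e^{\Lambda(t)}g^2$ in $\mathcal T'$ and $\uw=0$ elsewhere. This function is continuous in $S_\rho$ for small $\rho$. We have $|g_t|\leq r$ and $|\nabla g|^2\geq4(r^2-g)$. With $k(t)=8+2|(r^2)''|+4(n-1)$, it follows that where $\uw>0$,
\begin{align*}
e^{-\Lambda}\Delta\uw&=(\Lambda''+\Lambda'^2)g^2+4\Lambda'gg_t+2|\nabla g|^2+2g\Delta g\\
&\geq\Lambda'^2g^2-4|\Lambda'|gr+8r^2-kg\geq\Big(\frac{\Lambda'^2}{3}-\frac{k^2}{8r^2}\Big)g^2.
\end{align*}
In the last step we used $4|\Lambda'|gr\leq\frac23\Lambda'^2g^2+6r^2$ and $kg\leq2r^2+k^2g^2/(8r^2)$. Choose $\Lambda$ convex and decreasing, with $\Lambda(T)$ and $|\Lambda'|$ so large that
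\[\frac{\Lambda'^2}{3}\geq\frac{k^2}{8r^2}+|\lambda|+1\quad\text{and}\quad e^{\Lambda(t)}r(t)^4\geq\ow(0,t)+1\quad\text{on }(0,T].\]
Then $\mathcal L\uw\geq\uw$ where $\uw>0$, and $\uw\geq\ow+1$ on the axis near $y$.

\emph{The weight.} The quotient $f(s)/s$ is bounded on bounded subsets of $(0,\infty)$. Hence there is a smooth function $e_0:(0,T]\to(0,1]$ such that $e_0(t)a_0f(\uw)\leq\uw$ in $\mathcal T'$. Set
\[a=\big(\chi+(1-\chi)e_0(t)\big)a_0\quad\text{in }\mathcal T,\qquad a=a_0\quad\text{elsewhere}.\]
This weight satisfies (A1) and $\chi a_0\leq a\leq a_0$, and $\uw$ is a subsolution for it. Proposition~\ref{bar}(c) completes the proof of Theorem~\ref{T1}.

\section{Proof of Theorem~\ref{T2}}\label{s3}

We prescribe a profile $U$ and define $f$ and $a$ so that $U(\delta)$ is an exact solution near $\partial\Omega$. We then show that $U(\delta-\omega(\delta))$ is a subsolution for a suitable shift $\omega$. All asymptotic notation in this section refers to $t\to0^+$.

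\subsection{Construction of $f$ and $a$}

Let $\ell(t)=e^{-1/t}$ and $\tau(t)=\int_t^1ds/\ell(s)$, so that $\ell'=\ell/t^2$ and $\tau'=-1/\ell$. A trigonometric polynomial $\Pi$ with mean zero has a bounded primitive. Since $s^{-2}\ell(s)$ increases from zero on $(0,1/2)$, integration by parts shows that the following improper integral converges and satisfies
\begin{equation}\label{osc}
\int_0^ts^{-2}\Pi(\tau(s))\,ds=O(t^{-2}\ell(t)).
\end{equation}
Define
\begin{align*}
B(t)&=\ell(t)\big(1+\tfrac12\sin\tau(t)\big),\\
\beta(t)&=\exp\int_0^ts^{-2}\big(20\sin\tau(s)-40\cos\tau(s)-5\cos2\tau(s)\big)\,ds,\\
\omega(t)&=\ell(t)^2\exp\int_0^t20s^{-2}\cos\tau(s)\,ds.
\end{align*}
By \eqref{osc} and differentiation,
\begin{gather}
B'=-\tfrac12\cos\tau+o(1),\qquad\beta=1+O(t^{-2}\ell),\qquad\beta'=O(t^{-2}),\qquad\beta''=O(t^{-2}\ell^{-1}),\label{est1}\\
\omega=(1+o(1))\ell^2,\qquad\frac{\omega'}{\omega}=\frac{2+20\cos\tau}{t^2},\qquad\frac{\omega''}{\omega}=\frac{20\sin\tau}{t^2\ell}+O(t^{-4}).\label{est2}
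\end{gather}
In particular, $B\omega''/\omega=t^{-2}(20\sin\tau+5-5\cos2\tau)+o(1)$. The oscillating terms therefore cancel in the following combination:
\begin{equation}\label{res}
B\frac{\omega''}{\omega}-2\frac{\omega'}{\omega}-\frac{\beta'}{\beta}=\frac1{t^2}+o(1).
\end{equation}

Define $U$ on $(0,1]$ by
\[U(1)=1,\qquad U'(t)=-\exp\int_t^1\frac{ds}{B(s)},\qquad\text{so that}\quad U'=-BU''.\]
We have $|U'|\geq e^{2\tau/3}$, and $\tau(t)\geq te^{1/(2t)}$ for $t\leq1/2$. Hence
\begin{equation}\label{big}
U(t)\to\infty\quad\text{and}\quad\omega(t)|U'(t)|\to\infty.
\end{equation}
By \eqref{est1}, there is $t_0\in(0,1)$ such that
\[\Big(\log\frac{U''}{\beta}\Big)'=-\frac{1+B'}{B}-\frac{\beta'}{\beta}<0\quad\text{on }(0,t_0].\]
Since $U'<0$, the formula
\[f(U(t))=U''(t)/\beta(t),\qquad0<t\leq t_0,\]
defines a smooth positive function on $[U(t_0),\infty)$ with $f'>0$. Extend it smoothly to $[0,\infty)$ with $f(0)=0$ and $f'>0$. From $(F(U))'=U'U''/\beta$ we get $F(U(t))\geq cU'(t)^2$ for small $t$. The substitution $s=U(t)$ then shows that $\int^\infty F(s)^{-1/2}\,ds<\infty$. Thus (A2) holds.

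Near $\partial\Omega$ set
\[a=\beta(\delta)\big(1-B(\delta)\Delta\delta\big),\]
and extend $a$ to a smooth positive function in $\Omega$. Then $\ow=U(\delta)$ satisfies
\[\Delta\ow=U''(\delta)\big(1-B(\delta)\Delta\delta\big)=af(\ow)\quad\text{near }\partial\Omega.\]

By \eqref{est1}, $|a-1|\leq C\delta^{-2}\ell(\delta)$ and $|\nabla a|\leq C\delta^{-2}$. To verify \eqref{modulus}, let $r=|x_1-x_2|$ be small and put $t_r=1/|\log r|$. If both points satisfy $\delta\geq t_r$, the segment between them lies in $\{\delta\geq t_r/2\}$, and the gradient bound gives \eqref{modulus}. Otherwise both satisfy $\delta\leq t_r+r$. Since $\ell(t_r+r)\leq C\ell(t_r)=Cr$, the bound on $|a-1|$ gives \eqref{modulus}.

\subsection{The shifted profile}

Let $\uw=U(\delta-\omega(\delta))$. Write $t=\delta(x)$ and $s=t-\omega(t)$. Functions written without an argument are evaluated at $t$. Using $U'=-BU''$ and the definition of $f$, we find
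\begin{equation}\label{shift}
\frac{\Delta\uw}{f(\uw)}=\beta(s)\Big[(1-\omega')^2+B(s)\omega''-B(s)(1-\omega')\Delta\delta\Big].
\end{equation}
On $[s,t]$ the function $\ell$ is comparable to $\ell(t)$. Hence \eqref{est1}--\eqref{est2} give
\[B(s)=B+O(\omega),\qquad\beta(s)=\beta-\omega\beta'+O(\omega^2t^{-2}\ell^{-1})=\beta-\omega\beta'+O(\omega).\]
They also give $\omega''=o(1)$, $\omega'^2=O(\omega)$ and $B\omega'=O(\omega)$. So the bracket in \eqref{shift} equals
\[1-B\Delta\delta-2\omega'+B\omega''+O(\omega).\]
This differs from $1$ by $O(\ell)$, and $\ell\omega\beta'=O(\omega)$. Multiplying out and using \eqref{res}, we obtain
\[\frac{\Delta\uw}{f(\uw)}=a+\beta\Big(B\omega''-2\omega'-\frac{\beta'}{\beta}\omega\Big)+O(\omega)=a+\beta\omega\big(t^{-2}+O(1)\big)>a\]
for small $t$. Thus $\uw$ is a subsolution near $\partial\Omega$. By the convexity of $U$ and \eqref{big},
\[\uw-\ow\geq\omega(\delta)|U'(\delta)|\to\infty\quad\text{as }\delta\to0.\]
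Proposition~\ref{bar} completes the proof of Theorem~\ref{T2}.

\section{Proof of Theorem~\ref{T3}}\label{s4}

We fix a component $\Gamma_j$, work in the part of $S_{\rho_0}$ adjacent to it, and drop the index $j$. From now on $U$ is a solution of \eqref{U}, and
\[P=-U'/U,\qquad Q=U''/U=\alpha U^{p-1}.\]
By Proposition~\ref{PU}, $P>0$ on $(0,1)$ and $P(t)\to\infty$ as $t\to0^+$. We first show that rescaling the Cauchy data of $U$ moves or removes its blow-up point. This supplies the barriers for part (a), from which the expansions follow.

\subsection{Separation of one-dimensional solutions}

\begin{lemma}\label{sep}
Let $0<T<1$, and let $u,v$ be positive solutions of $w''=\alpha w^p$ on $(0,T]$. Suppose that $u'(T)<0$ and that $(v(T),v'(T))=\kappa(u(T),u'(T))$ with $\kappa>1$. Then $u$ is bounded on $(0,T]$.
\end{lemma}

\begin{proof}
Both functions are convex and decreasing. The ratio $z=v/u$ satisfies
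\begin{equation}\label{ratio}
(u^2z')'=\alpha u^{p+1}(z^p-z),\qquad z(T)=\kappa,\quad z'(T)=0.
\end{equation}
Integrating from $T$ towards $0$, we get $z'\leq0$ and $z\geq\kappa$. In particular, $|v'|\geq z|u'|$.

Suppose that $u(t)\to\infty$ as $t\to0^+$. Put $t_0=T$ and define $t_{k+1}\in(0,t_k)$ by
\[u(t_{k+1})=2\big(u(t_k)+t_k|u'(t_k)|\big).\]
Write $u_k=u(t_k)$ and $z_k=z(t_k)$. Taylor's formula reads
\[u_{k+1}=u_k+(t_k-t_{k+1})|u'(t_k)|+I_k,\qquad I_k=\int_{t_{k+1}}^{t_k}(s-t_{k+1})\alpha u^p\,ds.\]
The choice of $t_{k+1}$ gives $I_k\geq u_{k+1}/2$. We derive three estimates that are incompatible.

\emph{Growth of the ratio.} On $(0,t_k]$ we have $v''\geq z_k^pu''$. Taylor's formula for $v$ therefore gives
\[v(t_{k+1})\geq z_k(u_{k+1}-I_k)+z_k^pI_k\geq\tfrac12(z_k+z_k^p)u_{k+1}.\]
So $z_{k+1}\geq(z_k+z_k^p)/2$, and $z_k\to\infty$ because $z_0>1$. The numbers $y_k=\log z_k-(\log2)/(p-1)$ are eventually positive and satisfy $y_{k+1}\geq py_k$. Hence
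\begin{equation}\label{g1}
\log z_k\geq cp^k\quad\text{for large }k.
\end{equation}

\emph{Growth of $u$.} Multiplying the equation by $u'$ and integrating, we obtain
\[u'(t)^2\leq u'(T)^2+\frac{2\sup\alpha}{p+1}\,u(t)^{p+1}.\]
Thus $u_{k+1}\leq Cu_k^{(p+1)/2}$, and
\begin{equation}\label{g2}
\log u_k\leq C\Big(\frac{p+1}{2}\Big)^k.
\end{equation}

\emph{A bound for the ratio in terms of $u$.} Let $Y=-vv'>0$ and $m=2(p+1)/(p+3)>1$. Since $m/2+m/(p+1)=1$, Young's inequality gives $Y^m\leq v'^2+v^{p+1}$. As $\alpha$ is bounded,
\[-Y'=v'^2+\alpha v^{p+1}\geq c\alpha Y^m,\qquad\text{that is,}\quad(Y^{1-m})'\geq c\alpha.\]
Integration over $(t_{k+1},t_k)$ yields
\[Y(t_k)^{1-m}\geq c\int_{t_{k+1}}^{t_k}\alpha\,ds\geq cI_ku_{k+1}^{-p}\geq cu_{k+1}^{1-p}.\]
Now $Y(t_k)\geq z_ku(T)|v'(T)|$ and $m-1=(p-1)/(p+3)$. Therefore
\begin{equation}\label{g3}
z_k\leq Cu_{k+1}^{p+3}.
\end{equation}

Together, \eqref{g1}--\eqref{g3} give $p^k\leq C((p+1)/2)^k$ for large $k$. This is impossible because $p>1$.
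\end{proof}

\begin{proposition}\label{shoot}
Let $0<T<1$. Let $W_\kappa$ solve $W''=\alpha W^p$ for $t\leq T$, with Cauchy data $\kappa(U(T),U'(T))$ at $T$.
\begin{itemize}
\item[(a)] If $\kappa>1$, then $W_\kappa(t)\to\infty$ as $t\downarrow t_\kappa$ for some $t_\kappa\in(0,T)$.
\item[(b)] If $0<\kappa<1$, then $W_\kappa$ exists and is bounded on $(0,T]$.
\item[(c)] For each $t\in(0,T]$, $W_\kappa(t)$ is defined for $\kappa$ near $1$ and tends to $U(t)$ as $\kappa\to1$.
\end{itemize}
\end{proposition}

\begin{proof}
Each $W_\kappa$ is positive, convex and decreasing, so it can cease to exist only by tending to infinity. If $\kappa>1$ and $W_\kappa$ existed on $(0,T]$, Lemma~\ref{sep} would make $U$ bounded. This proves (a). If $\kappa<1$, then \eqref{ratio} for $z=U/W_\kappa$ gives $W_\kappa\leq U$ as long as $W_\kappa$ exists. So it exists on $(0,T]$, and Lemma~\ref{sep} with $u=W_\kappa$ and $v=U$ proves (b). Part (c) is continuous dependence on the data.
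\end{proof}

\subsection{Two-sided estimate and uniqueness}

Let $K$ be as in \eqref{h}, and put $L=3K^2+|\lambda|$. Choose $T<\rho_0$ so small that (A4) holds for $\delta\leq T$ and $T+1/P(T)\leq2/L$. By convexity, each $W=W_\kappa$ satisfies
\[W(t)\leq W(T)+T|W'(t)|\leq\big(1/P(T)+T\big)|W'(t)|\leq2|W'(t)|/L.\]
We compute
\[\mathcal L\big(e^{\pm K\delta}W(\delta)\big)=e^{\pm K\delta}\Big[\alpha W^p+(\Delta\delta\pm2K)W'+(K^2\pm K\Delta\delta+\lambda)W\Big].\]
Here $W'<0$, $2K\pm\Delta\delta\geq2$ and $|K^2\pm K\Delta\delta+\lambda|\leq L$. So the sum of the last two terms is nonpositive for the upper sign and nonnegative for the lower sign. If $A^{p-1}\geq C_0$, it follows from (A4) that
\[Ae^{K\delta}W_\kappa(\delta)\ \text{is a supersolution},\qquad A^{-1}e^{-K\delta}W_\kappa(\delta)\ \text{is a subsolution}.\]

Let $u$ be any large solution. Increase $A$ so that $A^{-1}U(T)\leq u\leq AU(T)$ on $\{\delta=T\}$. For $\kappa>1$, Proposition~\ref{shoot}(a) and Lemma~\ref{cp} give $u\leq Ae^{K\delta}W_\kappa(\delta)$ in $\{t_\kappa<\delta<T\}$. For $\kappa<1$, Proposition~\ref{shoot}(b) and Lemma~\ref{cp} give $u\geq A^{-1}e^{-K\delta}W_\kappa(\delta)$ in $\{0<\delta<T\}$. Letting $\kappa\to1$, we obtain
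\begin{equation}\label{two}
A^{-1}e^{-K\delta}U(\delta)\leq u\leq Ae^{K\delta}U(\delta)\quad\text{for }0<\delta<T.
\end{equation}

Applying \eqref{two} at every component, we find $M\geq1$ such that $\umax\leq M\umin$ in $\Omega$. Following \cite{MV}, put
\[\vartheta=\frac1{2M},\qquad w=(1+\vartheta)\umin-\vartheta\umax\geq\frac{\umin}2.\]
Since $\umin=(w+\vartheta\umax)/(1+\vartheta)$, convexity gives
\[\mathcal Lw=a\big((1+\vartheta)\umin^p-\vartheta\umax^p\big)\leq aw^p.\]
So $w$ is a supersolution that blows up on $\partial\Omega$. By Lemma~\ref{cp} and Proposition~\ref{ext}(a), $\umin\leq w$, which means $\umax\leq\umin$. This proves Theorem~\ref{T3}(a).

\subsection{First- and second-order asymptotic expansions}

Since $u=\umin=\umax$, parts (a) and (b) of Proposition~\ref{bar} both apply to $u$. For $w=U(\delta)z$ with $z>0$, we have
\begin{equation}\label{N}
\mathcal N[z]:=\frac{\mathcal Lw-aw^p}{U(\delta)}=\mathcal Lz-P\,(2\nabla\delta\cdot\nabla z+z\Delta\delta)+Q\,(z-bz^p),
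\end{equation}
where $P$ and $Q$ are evaluated at $\delta$. Hence, if $z_\pm\geq c$ and $\pm\mathcal N[z_\pm]\leq0$ near $\Gamma_j$, then
\begin{equation}\label{sq}
U(\delta)z_--C\delta\leq u\leq U(\delta)z_++C\delta\quad\text{near }\Gamma_j.
\end{equation}

To prove (b), fix $\epsilon\in(0,1)$. Choose a smooth positive function $\phi$ on $\Gamma_j$ such that $|\phi b^{1/(p-1)}-1|\leq\epsilon/4$ near $\Gamma_j$, and put $z_\pm=(1\pm\epsilon)\phi e^{\pm K\delta}$. Then $\pm(z_\pm-bz_\pm^p)\leq0$, and \eqref{N} gives
\[\pm\mathcal N[z_\pm]\leq C_\epsilon-2Pz_\pm.\]
This is negative near $\Gamma_j$ because $P\to\infty$. Divide \eqref{sq} by $U(\delta)$, let $\delta\to0$, and then let $\epsilon\to0$. This proves (b).

To prove (c), let $g=V/U$. By Proposition~\ref{PV},
\begin{equation}\label{g}
g''-2Pg'-(p-1)Qg=-P,\qquad0\leq g\leq t/2,\qquad|g'|\leq C(1+tP).
\end{equation}
Put $k=(n-1)H$ and $z_\pm=1+kg(\delta)\pm\epsilon\delta$. We have $\nabla k\cdot\nabla\delta=0$, $\Delta\delta=-k+O(\delta)$ and $b=1+o(\delta)$. So the three terms in \eqref{N} are
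\begin{align*}
\mathcal Lz_\pm&=kg''+O(1+\delta P),\\
-P\,(2\nabla\delta\cdot\nabla z_\pm+z_\pm\Delta\delta)&=-2kPg'\mp2\epsilon P+kP+O(\delta P),\\
Q\,(z_\pm-bz_\pm^p)&=-(p-1)Q\,(kg\pm\epsilon\delta)+o(\delta)Q.
\end{align*}
By \eqref{g}, the terms containing $k$ cancel, and
\[\mathcal N[z_\pm]=\mp\epsilon\big(2P+(p-1)\delta Q\big)+O(1+\delta P)+o(\delta)Q.\]
Since $P\to\infty$, we have $\pm\mathcal N[z_\pm]\leq0$ near $\Gamma_j$. Then \eqref{sq} gives
\[|u-U(\delta)-kV(\delta)|\leq\epsilon\delta U(\delta)+C_\epsilon\delta.\]
As $U\to\infty$ and $\epsilon$ is arbitrary, (c) follows. The proof of Theorem~\ref{T3} is complete.

\subsection{Proof of Corollary~\ref{C1}}

Near each boundary component, $a=\alpha_j(\delta)$ for a function $\alpha_j$ as in (A4). A large solution $u$ also solves $\mathcal Lu=\tilde au^p$ with $\tilde a=af(u)/u^p$. This weight satisfies (A1) and (A4), and $\tilde a/\alpha_j(\delta)\to1$ at $\Gamma_j$. By Theorem~\ref{T3}(b), $u/U_j(\delta)\to1$. Hence $\umax/\umin\to1$ at $\partial\Omega$. Since $f(u)/u$ increases, $(1+\epsilon)\umin$ is a supersolution for each $\epsilon>0$. Lemma~\ref{cp} gives $\umax\leq(1+\epsilon)\umin$, and we let $\epsilon\to0$.

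\section*{Final Remark}

The condition $\gamma'>p-3$ in Theorem~\ref{T1}(b) is used only to fit the wedge $|\theta|\leq\theta_2$ inside a half-plane, and we do not claim that it is necessary. Theorem~\ref{T3}(a) does not extend to all $f$ satisfying (A2), because the weight in Theorem~\ref{T2} satisfies (A4) with $\alpha_j\equiv1$. Condition (A4) is sufficient for uniqueness when $f(u)=u^p$, but we do not characterize all weights with this property.

\section*{Conclusion}

Positivity and smoothness of the weight do not determine the large solution of the logistic equation when $n\geq2$. For a general increasing nonlinearity, uniqueness can fail even with a nondegenerate, nearly Lipschitz weight. For powers, arbitrary bounded oscillation in the normal direction is harmless. If the weight depends only on the distance, the solution is unique and is described to second order by a one-dimensional profile and the mean curvature.

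\appendix

\section{Comparison principle and extremal solutions}\label{appA}

The facts in this appendix are standard (cf.\ \cite{DH,LGbook}). We assume (A1)--(A3).

\begin{lemma}\label{cp}
Let $D\subset\Omega$ be open. Let $\uw$ be a subsolution and $\ow$ a supersolution in $D$. If $\inf_D\ow>0$ and $\limsup_{x\to\partial D}(\uw-\ow)\leq0$, then $\uw\leq\ow$ in $D$.
\end{lemma}

\begin{proof}
Suppose not. If $\lambda=0$, then at a positive maximum of $\uw-\ow$ we have
\[0\geq\Delta(\uw-\ow)\geq a\big(f(\uw)-f(\ow)\big)>0.\]
If $f(u)/u$ is strictly increasing, then $z=\uw/\ow$ attains a maximum greater than $1$ in $D$. At that point,
\[0\geq\ow\Delta z=\mathcal L\uw-z\mathcal L\ow\geq a\uw\Big(\frac{f(\uw)}{\uw}-\frac{f(\ow)}{\ow}\Big)>0.\]
Both cases are contradictory.
\end{proof}

\begin{proposition}\label{ext}
There are a minimal and a maximal large solution, with the following properties.
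\begin{itemize}
\item[(a)] $\umin$ is the increasing limit, as $N\to\infty$, of the solutions $u_N$ of \eqref{eq} with $u_N=N$ on $\partial\Omega$.
\item[(b)] $\umax$ is the decreasing limit of the minimal large solutions $u^i$ in $\Omega_i=\{x\in\Omega:\delta(x)>1/i\}$.
\item[(c)] If $\umin(x_0)<s<\umax(x_0)$, then some large solution satisfies $u(x_0)=s$.
\end{itemize}
\end{proposition}

\begin{proof}
Since $\int_{u/2}^uF^{-1/2}\geq\frac12\sqrt{u/f(u)}$, condition (A2) implies $f(u)/u\to\infty$. Let $\psi$ be smooth and positive on $\overline\Omega$ and equal to $1+|\lambda|h$ near $\partial\Omega$. By \eqref{h}, $\mathcal L\psi\leq0$ near $\partial\Omega$, so $M\psi$ is a supersolution in $\Omega$ for all large $M$. The method of sub- and supersolutions gives $u_N$ between $0$ and $M\psi$. It is positive by the strong maximum principle. By Lemma~\ref{cp}, it increases with $N$ and lies below every large solution.

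On each ball compactly contained in $\Omega$, solutions satisfy $\Delta u\geq cf(u)$ wherever $u\geq C$. By the Keller--Osserman estimate \cite{K,O}, this inequality and (A2) bound $u$ at the center in terms of $f$, $c$, $C$ and the radius. Interior estimates now show that $u_N$ converges to a large solution, which proves (a).

For large $i$ the domain $\Omega_i$ is smooth, so $u^i$ exists by (a). By Lemma~\ref{cp}, the $u^i$ decrease with $i$ and dominate every solution in $\Omega$. This proves (b).

For (c), solve \eqref{eq} in $\Omega_i$ with boundary values $(1-\vartheta)\umin+\vartheta\umax$, where $0\leq\vartheta\leq1$. The solution lies between $\umin$ and $\umax$. It is unique by Lemma~\ref{cp}, so by compactness it depends continuously on $\vartheta$. Choose $\vartheta$ so that its value at $x_0$ is $s$, and let $i\to\infty$ along a subsequence.
\end{proof}

\section{Properties of the solutions to \eqref{U} and \eqref{V}}\label{appB}

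We drop the index $j$ and use the notation $P,Q$ of Section~\ref{s4}.

\begin{proposition}\label{PU}
Problem \eqref{U} has a unique positive solution. It satisfies $U'<0$ on $(0,1)$, and $P(t)\to\infty$ as $t\to0^+$.
\end{proposition}

\begin{proof}
The minimal large solution on $(0,2)$, with $\lambda=0$ and weight $\alpha(\min\{t,2-t\})$, is symmetric about $1$. Its restriction solves \eqref{U}. Any positive solution of \eqref{U} is strictly convex, so $U'<0$ on $(0,1)$ and $|U'(t)|\to\infty$ as $t\to0^+$. For $t<s$, convexity gives $U(t)\leq U(s)+s|U'(t)|$. Hence $\limsup_{t\to0^+}1/P(t)\leq s$ for every $s\in(0,1)$, and $P\to\infty$.

Uniqueness follows by reflection from Theorem~\ref{T3}(a) on $(0,2)$. The proof of that statement uses only the properties just established.
\end{proof}

\begin{proposition}\label{PV}
Problem \eqref{V} has a unique solution, and $g=V/U$ satisfies \eqref{g}.
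\end{proposition}

\begin{proof}
In terms of $g$, problem \eqref{V} reads
\[\mathcal Mg:=g''-2Pg'-(p-1)Qg=-P,\qquad g(0^+)=g(1)=0.\]
Since $Q>0$, the maximum principle gives uniqueness. Moreover, $\mathcal M(t/2)\leq-P\leq\mathcal M(0)$. So the solutions on $[1/i,1]$ with zero boundary values lie between $0$ and $t/2$. A subsequence converges to a solution with the same bounds.

Finally, $(U^2g')'=(p-1)UU''g+UU'$. Integrating over $(t,1)$ and using that $U$ decreases, we get
\[U(t)^2|g'(t)|\leq C+\frac{p-1}{2}\,U(t)\int_t^1sU''(s)\,ds+\frac{U(t)^2}{2}.\]
The integral equals $t|U'(t)|+U(t)-U(1)$. Hence $|g'|\leq C(1+tP)$.
\end{proof}

\end{document}
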